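\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eR}{\varepsilon_R}
\begin{document}

\title{Entropy determination for mixtures without power-law finite-size corrections in the adiabatic grand-isobaric ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiabatic grand-isobaric simulations give the entropy of a mixture through $S=R/T$, in which the heat function $R$ is an input. We show that the existing algorithm, applied to $N$ molecules, has a systematic error of order $1/N$, which we obtain in closed form. We prove that weighting volumes by $dV/V$, which changes one exponent in one acceptance rule, removes this error together with all higher powers of $1/N$. The temperature, composition, entropy per molecule and properties of mixing then lie within $C\exp(-cN^{1/3})$ of their bulk values. The proof covers any number of atomic or rigid molecular components and any stable interaction of finite range, including many-body force fields. It assumes that the state is joined to the dilute gas by a path free of zeros of the partition function, a condition that we verify at low activity. No other smooth homogeneous volume weight removes even the leading error. Finally, we show that the number fluctuations of a single run give all partial molar entropies and the isobaric heat capacity with the same accuracy.
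\end{abstract}

\maketitle

\section{Introduction}

Entropy is among the hardest properties to obtain from a molecular simulation, because it is not the average of a mechanical quantity. The adiabatic grand-isobaric ensemble of Ray and co-workers~\cite{RayGraben,RayWolf} avoids this difficulty. It fixes the chemical potentials, the pressure and the heat function $R=E+PV-\sum_i\mu_iN_i$, which equals $TS$ in a bulk phase. A measurement of the temperature then gives the entropy, with no thermodynamic integration and no virial. Desgranges and Delhommelle applied this idea to phase transitions~\cite{DD20} and extended it to binary atomic mixtures and their entropy of mixing~\cite{DD}. Str\"oker and Meier have since derived expressions for entropy derivatives of a pure fluid in this ensemble~\cite{SM}, and Nitzke and Vrabec have compared it numerically with the other ensembles~\cite{NV}. However, $R=TS$ expresses extensivity, and a simulated system is small. Fixing an extensive variable generally shifts averages by terms of order $1/N$~\cite{LPV,SMF}, which must be tolerated or extrapolated away. Periodic grand-canonical systems can converge exponentially fast~\cite{BK}, but their pressure is an output, and it has to be computed before the entropy is known.

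Here, we show that the adiabatic grand-isobaric ensemble can be freed of all power-law corrections while the pressure remains an input. It suffices to replace the volume measure $dV$ of Refs.~\onlinecite{DD20,DD} by $dV/V$. Under the conditions of Sec.~\ref{sec:int}, the error in the entropy per molecule changes as follows:
\begin{equation}
\frac{(1-\gamma)k_B}{N}+O(N^{-2})\quad\longrightarrow\quad O\big(e^{-cN^{1/3}}\big),
\label{summary}
\end{equation}
in which $\gamma$ is a thermodynamic derivative and $c>0$. The number of molecules needed to bring this error below $\Delta$ thus falls from order $1/\Delta$ to order $\ln^3(1/\Delta)$.

The measure $dV/V$ itself is not new. Attard proposed it for the closed isothermal-isobaric ensemble~\cite{Attard}, and the shell-molecule construction leads to the related weight $N\,dV/V$~\cite{Corti,Hatch}. The two are equivalent at fixed $N$, but we find that in an open system the second leaves a $1/N$ error. Our proof also draws on the Yang-Lee theory~\cite{YL}, on the propagation of estimates through zero-free regions~\cite{PL,Barvinok}, and on the residue method of renewal theory~\cite{Stone}. The singularity that we use is that of the $(\mu,P,T)$ partition function~\cite{Marzolino}, and it is known that an exponential density of states acts as a perfect thermostat~\cite{Moretto}. Bahri, Jauslin and Lebowitz recently showed that the absence of zeros implies the convergence, without a rate, of grand-canonical cumulants per unit volume~\cite{BJL}. To our knowledge, the cancellation of finite-size corrections to all orders in an adiabatic ensemble of interacting molecules has not been obtained before.

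The next section defines the ensemble, derives its behavior at large $R$ and gives the Monte Carlo rules. We then deduce the accuracy of the properties of mixing, compare with other volume measures, and obtain the partial molar entropies. The last section summarizes the results and their limits. The work is analytical, and no new simulations are reported.

\section{Formalism and simulation methods}

\subsection{Adiabatic ensemble framework}

We consider $m$ species of rigid molecules in a periodic cube of volume $V=L^3$. A free molecule of species $i$ has the partition function $b_iV\beta^{-a_i}$, with $a_i=3/2$, $5/2$ or $3$ for atoms, linear molecules and nonlinear molecules. For atoms of mass $m_i$, $b_i=(2\pi m_i/h^2)^{3/2}$. We write $\bN=(N_1,\dots,N_m)$, $N=\sum_iN_i$ and $n=\sum_ia_iN_i$. The symbol $\bq$ collects positions and orientations, and each orientational measure is normalized to one. The kinetic energy is fixed by the heat function,
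\begin{equation}
K=R-PV+\bmu\cdot\bN-U(\bq),
\end{equation}
and integration over the momenta gives the factor $\prod_ib_i^{N_i}K_+^{n-1}/\Gamma(n)$, with $K_+=\max(K,0)$.

To generate averages, we attach a complex source $\theta=(\theta_V,\theta_1,\dots,\theta_m,\theta_K)$ to the vector $X=(V,N_1,\dots,N_m,K)$ and define
\begin{align}
\omega_V(R;\theta)&=\sum_{\bN\neq0}\prod_i\frac{b_i^{N_i}}{N_i!}\int d\bq\;e^{\theta\cdot X}\,\frac{K_+^{n-1}}{\Gamma(n)},
\label{omega}\\
\Omega(R;\theta)&=\int_{V_0}^\infty\frac{dV}{V}\;\omega_V(R;\theta),
\label{Omega}
\end{align}
in which $V_0>0$ is a fixed smallest cell, such as that required by the minimum image convention. Ensemble averages are defined by $\av{e^{\theta\cdot X}}=\Omega(R;\theta)/\Omega(R;0)$. The weight used in Ref.~\onlinecite{DD} corresponds to $m=2$, $a_i=3/2$, and $dV$ in place of $dV/V$.

Throughout, $p(T,\bmu)$ is the bulk pressure, $\rho_i=\partial p/\partial\mu_i$ are the number densities, $\rho$ is their sum, and $s=\partial p/\partial T$ is the entropy density. The entropy per molecule is $\bar S=s/\rho$. The state to be studied has temperature $T$, with $p(T,\bmu)=P$, and we set
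\begin{equation}
\beta_*=1/k_BT,\qquad w=Ts .
\end{equation}
We take $\rho_i>0$ and $s>0$. The second inequality costs no generality, since multiplying every $b_i$ by $\lambda$ at fixed temperature and densities adds the known constant $k_B\ln\lambda$ to $\bar S$.

A mixture of ideal gases shows why Eq.~\ref{Omega} is a natural choice. For $U=0$ and $V_0\to0$, the volume integral is a beta function, and the multinomial theorem gives
\begin{equation}
\Omega(R;0)=e^{\beta_*R}\sum_{N\ge1}\frac{f^{*N}(R)}{N},\qquad
f(\tau)=\sum_i\frac{b_i}{P}\,\frac{(\tau+\mu_i)_+^{a_i}}{\Gamma(a_i+1)}\,e^{-\beta_*\tau},
\end{equation}
in which $f^{*N}$ is the $N$-fold convolution. By the ideal gas law, $f$ is a probability density, and its mean is $T\bar S$. The product $\av{N}\Omega e^{-\beta_*R}$ is therefore a renewal density, a type of function that typically reaches its limit exponentially fast~\cite{Stone}. Interacting molecules have no such convolution structure, and we now give an argument that does not need one.

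\subsection{Adiabatic formalism for interacting mixtures}
\label{sec:int}

We make one assumption on the model and one on the state. Two molecules are called neighbors if their centers are at most a distance $r$ apart, and the connected groups of neighbors are called clusters.

\emph{(A) Stability and finite range.} The energy $U$ is invariant under translations and under permutations of like molecules, and $U\ge-BN$ with $B\ge0$ independent of $V$. It is the sum of the energies of the clusters. When $L>2kr$, a cluster of $k$ molecules has the same energy as its unwrapped copy in infinite space.

By (A), the grand partition function
\begin{equation}
\Xi_V(\beta,\bz)=\sum_{\bN}\prod_i\frac{z_i^{N_i}}{N_i!}\int d\bq\,e^{-\beta U}
\end{equation}
is holomorphic for $\re\beta>0$ and $\bz\in\mathbb C^m$. With $|\bz|=(|z_1|,\dots,|z_m|)$, it obeys
\begin{equation}
|\Xi_V(\beta,\bz)|\le\Xi_V(\re\beta,|\bz|)\le\exp\Big(Ve^{B\re\beta}\sum_i|z_i|\Big).
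\label{stab}
\end{equation}
The activities of the state under study are $z_{*i}=b_i\beta_*^{-a_i}e^{\beta_*\mu_i}$.

\emph{(B) Fluid state.} There is a path in $(0,\infty)\times[0,\infty)^m$ from a point with $\bz=0$ to $(\beta_*,\bz_*)$ such that, for all large $V$, $\Xi_V$ has no zero in a fixed complex neighborhood of the path.

This is the Yang-Lee way of saying that the state can be reached from the dilute gas without a phase transition. The temperature may vary along the path, so a liquid may be reached by going around the critical point.

We fix the units once and for all. The letters $C$ and $c$ denote positive constants, independent of $R$, $V$ and $\theta$, whose values may change from line to line. We write $\eR$ for any quantity bounded in modulus by $C\exp(-cR^{1/3})$ for large $R$. A power of $R$ times $\eR$ is again of the form $\eR$.

\subsubsection{The system at fixed volume}

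We first show that there is a holomorphic function $\psi$ on a complex neighborhood $\mathcal U$ of $(\beta_*,\bz_*)$ such that, for large $V$,
\begin{equation}
|\ln\Xi_V-V\psi|\le Ce^{-cL}\quad\text{on }\mathcal U .
\label{torus}
\end{equation}
At real points, $\psi$ is then the bulk value of $\beta p$.

Let $\mathcal B(\zeta,d)$ be the closed ball of radius $d$ around $\zeta$ in $\mathbb C^{m+1}$. Choose $d$ so that $\mathcal B(\zeta,8d)$ lies in the zero-free neighborhood for every $\zeta$ on the path. On each ball, define $\psi_V=V^{-1}\ln\Xi_V$ by the branch that is real at the center. The branches for nearby centers agree, because $\Xi_V\ge1$ on the segment that joins them. By Eq.~\ref{stab}, there is a constant $\Psi$ with $\re\psi_V\le\Psi$ on all these balls and $0\le\psi_V(\zeta)\le\Psi$. The Borel-Carath\'eodory inequality, applied on complex lines through $\zeta$, gives $|\psi_V|\le5\Psi$ on $\mathcal B(\zeta,4d)$. For $V'\ge V$, the function $F=(\psi_V-\psi_{V'})/10\Psi$ therefore satisfies $|F|\le1$ on these smaller balls.

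The Taylor coefficients of degree $k$ of $\ln\Xi_V$ at $\bz=0$ are integrals of $k$-molecule Ursell functions~\cite{Ruelle}. Since $e^{-\beta U}$ factorizes over clusters, these functions vanish unless the $k$ molecules form one cluster. For $k<L/2r$, assumption (A) makes each integral equal to $V$ times a number independent of $V$. Hence $F$ has no term of degree below $L/2r$ in $\bz$. Let $\zeta_0$ be the initial point of the path. For $(\beta,\bz)\in\mathcal B(\zeta_0,d)$, the Schwarz lemma applied to $t\mapsto F(\beta,t\bz)$ on $|t|\le2$ gives $|F(\beta,\bz)|\le2^{-L/2r}$.

Now choose points $\zeta_0,\dots,\zeta_J=(\beta_*,\bz_*)$ on the path, with successive distances at most $d$. Hadamard's three-circle theorem with radii $d$, $2d$ and $4d$, on complex lines through $\zeta_l$, yields
\begin{equation}
\sup_{\mathcal B(\zeta_{l+1},d)}|F|\le\sup_{\mathcal B(\zeta_l,2d)}|F|\le\Big(\sup_{\mathcal B(\zeta_l,d)}|F|\Big)^{1/2}.
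\end{equation}
Since $J$ does not depend on $V$, we obtain $|F|\le e^{-cL}$ on $\mathcal B(\zeta_J,d)$. Thus $\psi_V$ converges uniformly there. Letting $V'\to\infty$ and multiplying by $V$ proves Eq.~\ref{torus}.

\subsubsection{Laplace transform and choice of contour}

Integrating Eq.~\ref{omega} term by term gives, for $\re\beta>\max(0,\re\theta_K)$,
\begin{equation}
\int_{-\infty}^\infty dR\,e^{-\beta R}\omega_V(R;\theta)=e^{(\theta_V-\beta P)V}\big[\Xi_V(\beta,\bz(\beta,\theta))-1\big],
\label{laplace}
\end{equation}
in which $z_i(\beta,\theta)=b_i(\beta-\theta_K)^{-a_i}e^{\beta\mu_i+\theta_i}$. Near $(\beta_*,0)$ we define
\begin{equation}
g(\beta,\theta)=\beta P-\theta_V-\psi(\beta,\bz(\beta,\theta)),
\end{equation}
and we denote $\partial/\partial\beta$ by a prime. At $\theta=0$ we have $g=\beta[P-p(1/k_B\beta,\bmu)]$, so that $g(\beta_*,0)=0$ and $g'(\beta_*,0)=w>0$. The equation
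\begin{equation}
g(\beta(\theta),\theta)=0,\qquad\beta(0)=\beta_*,
\label{root}
\end{equation}
therefore defines a holomorphic function $\beta(\theta)$ near $\theta=0$.

The kinetic energy damps the activities away from the real axis. For $\beta=\sigma+it$, the inequality $a_i\ge3/2$ gives $|z_i(\beta,0)|\le u\,z_i(\sigma,0)$, with $u=(1+t^2/\sigma^2)^{-3/4}$. Using Eq.~\ref{stab} and letting $V\to\infty$, we find near $\beta_*$
\begin{equation}
\re g(\sigma+it,0)\ge\sigma P-\psi(\sigma,u\,\bz(\sigma,0))\ge g(\sigma,0).
\label{damp}
\end{equation}
Fix $\delta>0$ so small that, on the square $|\sigma-\beta_*|\le\delta$, $|t|\le\delta$, all arguments of $\psi$ in Eq.~\ref{damp} lie in the interior of $\mathcal U$ and $\beta_*$ is the only zero of $g(\cdot,0)$. Write $u_t$ for the value of $u$ at $\sigma=\beta_*$, and set
\begin{equation}
\kappa=\beta_*P-\psi(\beta_*,u_\delta\bz_*).
\end{equation}
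The function $\psi(\beta_*,u\bz_*)$ is nonnegative and nondecreasing in $u$. At $u=1$ it has the value $\beta_*P$ and the slope $\rho>0$. Hence $0<\kappa\le\beta_*P$.

Let $\mathcal Q$ be the rectangle $|\sigma-\beta_*|\le\eta$, $|t|\le\delta$. By Eq.~\ref{damp}, continuity and $g'(\beta_*,0)=w$, we can choose $0<\eta\le\min(\delta,\kappa/8w)$ so that
\begin{equation}
\re g>\begin{cases}
\kappa/2&\text{on the top and bottom of }\mathcal Q,\\
3w\eta/4&\text{on its right side},\\
-3w\eta/2&\text{on its left side}.
\end{cases}
\label{sides}
\end{equation}
From now on $R$ is large and every component of $\theta$ has modulus at most $1/R$. The strict inequalities of Eq.~\ref{sides} then persist, and $g'/g$ is uniformly bounded on the boundary $\partial\mathcal Q$. By Rouch\'e's theorem, $\beta(\theta)$ is the only zero of $g(\cdot,\theta)$ in $\mathcal Q$, and it is simple.

\subsubsection{Integration over the volume}

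We split the integral of Eq.~\ref{Omega} at $V_-=R/2w$ and $V_+=2R/w$, and first bound the two outer parts. For $n\ge1$ and $x\ge0$ we have $\Gamma(n)\ge\int_x^\infty\tau^{n-1}e^{-\tau}d\tau\ge x^{n-1}e^{-x}$. We insert this in Eq.~\ref{omega} with $x=(\sigma-\re\theta_K)K$ and $\sigma=\beta_*\pm\eta$, and obtain
\begin{equation}
|\omega_V(R;\theta)|\le Ce^{\sigma R+(\re\theta_V-\sigma P)V}\,\Xi_V(\sigma,\bz(\sigma,\re\theta))
\le Ce^{\sigma R-Vg(\sigma,\re\theta)}.
\label{point}
\end{equation}
The second inequality holds for all $V\ge V_0$, by Eq.~\ref{torus} for large $V$ and by Eq.~\ref{stab} otherwise. We take $\sigma=\beta_*+\eta$ for $V>V_+$ and $\sigma=\beta_*-\eta$ for $V<V_-$. By Eq.~\ref{sides}, these ranges contribute to $\Omega$ at most $Ce^{\beta_*R-\eta R/2}$ and $Ce^{\beta_*R-\eta R/4}\ln R$. Equation~\ref{point} also shows that $\Omega$ is finite and holomorphic in $\theta$.

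For $V_-\le V\le V_+$, we invert Eq.~\ref{laplace} at fixed $\theta$:
\begin{equation}
\omega_V(R;\theta)=\frac1{2\pi i}\int_{\beta_*-i\infty}^{\beta_*+i\infty}d\beta\;e^{\beta R+(\theta_V-\beta P)V}\,(\Xi_V-1).
\label{invert}
\end{equation}
The inversion holds pointwise. Indeed, $\omega_V$ is continuous in $R$, by $n>1$ and the majorant used for Eq.~\ref{point}, and the integral converges absolutely, as we now check. On this line $|z_i(\beta,\theta)|\le u_te^{C/R}z_{*i}$. At $\beta_*$, the series $\Xi_V-1$ has nonnegative coefficients and no constant term. Since $V/R$ is bounded, we obtain for $|t|\ge\delta$
\begin{equation}
|\Xi_V-1|\le\frac{u_t}{u_\delta}\,\Xi_V(\beta_*,u_\delta e^{C/R}\bz_*)\le Cu_t\,e^{(\beta_*P-\kappa)V}.
\end{equation}
As $u_t$ is integrable, the range $|t|\ge\delta$ contributes at most $Ce^{\beta_*R-\kappa V}$ to Eq.~\ref{invert}.

On $|t|\le\delta$, the term $-1$ obeys the same bound, because $\beta_*P\ge\kappa$. On this segment Eq.~\ref{damp} gives $\re g(\beta,0)\ge0$, and thus $V\re g(\beta,\theta)\ge-C$. By Eq.~\ref{torus}, replacing $\Xi_V$ by $e^{V\psi}$ then costs at most $Ce^{\beta_*R-cL}$. Since $L\ge(R/2w)^{1/3}$ and $\ln(V_+/V_-)=\ln4$, we arrive at
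\begin{equation}
\Omega(R;\theta)=\frac1{2\pi i}\int_{\beta_*-i\delta}^{\beta_*+i\delta}d\beta\,e^{\beta R}\int_{V_-}^{V_+}\frac{dV}{V}\,e^{-Vg}+e^{\beta_*R}\eR .
\end{equation}

We multiply by $R$ and integrate by parts in $\beta$. The boundary terms are at most $Ce^{\beta_*R-\kappa V_-/2}$. The derivative of $e^{-Vg}$ brings down a factor $V$, which cancels the $1/V$ of the measure. The volume integral becomes elementary, and
\begin{equation}
R\,\Omega(R;\theta)=\frac1{2\pi i}\int_{\beta_*-i\delta}^{\beta_*+i\delta}d\beta\,e^{\beta R}\,\frac{g'}{g}\big(e^{-V_-g}-e^{-V_+g}\big)+e^{\beta_*R}\eR .
\label{parts}
\end{equation}
The integrand is holomorphic in $\mathcal Q$, so the segment can be replaced by the right half of $\partial\mathcal Q$. By Eq.~\ref{sides} and $\eta\le\kappa/8w$, the modulus of $e^{(\beta-\beta_*)R-Vg}$ is at most $e^{-\eta R}$ on the top and bottom for $V=V_\pm$. It is at most $e^{-\eta R/2}$ on the right side for $V=V_+$, and at most $e^{-\eta R/4}$ on the left side for $V=V_-$. We may therefore drop the $V_+$ term and close the contour of the $V_-$ term along the left half of $\partial\mathcal Q$. This leaves
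\begin{equation}
\frac1{2\pi i}\oint_{\partial\mathcal Q}d\beta\;e^{\beta R-V_-g}\,\frac{g'}{g}=e^{R\beta(\theta)} .
\end{equation}
Since $R|\beta(\theta)-\beta_*|\le C$, we have proved the central result of this work.

\emph{Under (A) and (B), and uniformly for complex $\theta$ with components of modulus at most $1/R$,}
\begin{equation}
R\,\Omega(R;\theta)=e^{R\beta(\theta)}\,(1+\eR).
\label{main}
\end{equation}

It follows that $\ln\av{e^{\theta\cdot X}}=R[\beta(\theta)-\beta_*]+\eR$ on this polydisc. By Cauchy's estimate, taking $k$ derivatives at $\theta=0$ multiplies the error by at most $k!R^k$. Every joint cumulant of fixed order is thus given by
\begin{equation}
\av{X_{l_1}\cdots X_{l_k}}_{\rm c}=R\,\frac{\partial^k\beta(\theta)}{\partial\theta_{l_1}\cdots\partial\theta_{l_k}}\bigg|_{\theta=0}+\eR .
\label{cumul}
\end{equation}
There is no term of order $R^0$, or of any negative power of $R$, because the residue of $g'/g$ is one for every interaction and every $\theta$. The measure $dV$ would give $1/g$ in place of $g'/g$, and the dependence of its residue on $\theta$ is the source of the $1/N$ errors.

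\subsection{Models}

Assumption (A) holds for truncated Lennard-Jones mixtures~\cite{Ruelle} and for rigid molecules built from such sites. It also holds for the truncated Sutton-Chen model of Cu-Ag used in Ref.~\onlinecite{DD}. There, the energy of an atom depends only on its neighbors, which gives additivity over clusters. The repulsive exponents exceed those of the embedding density $\varrho$, so within the cutoff the repulsive energy of an atom is at least $A_1\varrho$ for some $A_1>0$. Each atom then has an energy of at least $A_1\varrho-A_2\sqrt\varrho\ge-A_2^2/4A_1$, in which $A_2$ is the largest embedding coefficient.

Assumption (B) is automatic at low activity. By (A), $\Xi_V$ is the partition function of a gas of clusters, in which two clusters are incompatible if they contain neighboring molecules. The Koteck\'y-Preiss criterion, in Ueltschi's continuum form~\cite{Ueltschi}, states that such a partition function does not vanish under the following condition. Weight each cluster of $k$ molecules by $e^k$ times the modulus of its statistical weight. Then the total weight must be finite, and the weight of the clusters incompatible with a given cluster of $k_0$ molecules must not exceed $k_0$. There are $k^{k-2}$ spanning trees on $k$ molecules and $k$ choices for the molecule in contact, so the latter weight is at most
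\begin{equation}
k_0\sum_{k\ge1}\frac{k^{k-1}}{k!}(e\lambda)^k,\qquad\lambda=\frac{4\pi r^3}{3}\,e^{B\re\beta}\sum_i|z_i| .
\end{equation}
The series equals one at $e\lambda=e^{-1}$, and the same count shows that the total weight is then finite. Hence (B) holds for every model obeying (A) whenever $\lambda<e^{-2}$. For dense fluids, (B) is the usual physical expectation, but it remains an assumption.

A tail correction $V^{-1}\sum_{ij}t_{ij}N_iN_j$ is not of finite range and should be applied after the run. At fixed $\bN$ and $V$, it adds a temperature-independent constant to the free energy. Within a homogeneous phase it thus leaves the entropy at given $T$ and $\rho_i$ unchanged, and it shifts $P$ by $\sum_{ij}t_{ij}\rho_i\rho_j$ and $\mu_i$ by $2\sum_jt_{ij}\rho_j$.

\subsection{Simulation details}

The acceptance rules follow from detailed balance for the weight in Eqs.~\ref{omega} and~\ref{Omega}. Let $K_o$ and $K_n$ be the kinetic energies before and after a trial move, and let $N_i$, $N$ and $n$ refer to the old configuration. Insertions and deletions of a species are attempted equally often, and insertions use uniform positions and orientations. A move is accepted with probability $\min(1,\mathcal A)$, in which
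\begin{align}
\text{translation or rotation:}\quad&\mathcal A=(K_n/K_o)^{n-1},\\
\text{insertion of species }i:\quad&\mathcal A=\frac{b_iV}{N_i+1}\,\frac{\Gamma(n)}{\Gamma(n+a_i)}\,\frac{K_n^{n+a_i-1}}{K_o^{n-1}},\\
\text{deletion of species }i:\quad&\mathcal A=\frac{N_i}{b_iV}\,\frac{\Gamma(n)}{\Gamma(n-a_i)}\,\frac{K_n^{n-a_i-1}}{K_o^{n-1}},\\
\text{volume change }V\to V':\quad&\mathcal A=(V'/V)^{N-1}(K_n/K_o)^{n-1}.
\label{volmove}
\end{align}
Moves leading to $K_n\le0$, to $V'<V_0$ or to an empty cell are rejected. The volume move is proposed symmetrically in $V$ and rescales the molecular centers. For a binary atomic mixture, these ratios differ from those of Ref.~\onlinecite{DD} only by the exponent $N-1$, in place of $N$, in Eq.~\ref{volmove}. Equivalently, a trajectory generated with the exponent $N$ can be reused by giving each sample the weight $1/V$. The temperature and the entropy per molecule are estimated by
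\begin{equation}
\hat T=\frac{\av K}{k_B\av n},\qquad\hat S=\frac{R}{\hat T\av N}.
\label{estim}
\end{equation}

\section{Results and discussion}

\subsection{Entropy and thermodynamic properties of mixing}

At $\theta=0$, Eq.~\ref{main} reads
\begin{equation}
k_B\ln[R\,\Omega(R;0)]=R/T+\eR .
\end{equation}
The product $R\,\Omega$ is dimensionless. The relation $S=R/T$ thus holds for this Boltzmann entropy with no logarithmic or constant correction.

We turn to the averages. For a component $Y$ of $X$, let $\xi_Y=-\partial g/\partial\theta_Y$ at $\theta=0$. Since $\partial\psi/\partial\ln z_i=\rho_i$, these are the bulk densities
\begin{equation}
\xi_V=1,\qquad\xi_{N_i}=\rho_i,\qquad\xi_K=k_BT\nu,\qquad\text{with }\nu=\sum_ia_i\rho_i .
\end{equation}
Differentiating Eq.~\ref{root} gives $\partial\beta/\partial\theta_Y=\xi_Y/w$, and Eq.~\ref{cumul} yields
\begin{equation}
\av Y=R\,\xi_Y/w+\eR .
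\label{means}
\end{equation}
In particular, $\av N$ is proportional to $R$, so that $\eR=O(\exp(-c\av N^{1/3}))$. Inserting Eq.~\ref{means} in Eq.~\ref{estim} gives the right-hand side of Eq.~\ref{summary}.

\emph{Under (A) and (B),}
\begin{equation}
\hat T=T+\eR,\qquad\frac{\av{N_i}}{\av V}=\rho_i+\eR,\qquad\hat S=\bar S+\eR .
\label{result}
\end{equation}

The same accuracy follows for the mole fractions $x_i=\av{N_i}/\av N$, for the Gibbs free energy per molecule $\sum_ix_i\mu_i$, and for the enthalpy per molecule $R/\av N+\sum_ix_i\mu_i$.

The properties of mixing also require a run for each pure component at the same $P$ and $T$. We assume that (B) holds for these states and use the same $R$ in all runs. The constants in Sec.~\ref{sec:int} were fixed by strict inequalities between continuous functions, so they can be taken uniform near a given state. If the chemical potentials are adjusted until all runs have the same $\hat T$, their true temperatures therefore differ by $\eR$. The bulk entropies are smooth in $T$, and we conclude that
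\begin{equation}
\hat S-\sum_ix_i\hat S_i^{\rm pure}=\Delta\bar S_{mix}+\eR ,
\end{equation}
and likewise for $\Delta\bar H_{mix}$ and $\Delta\bar G_{mix}$.

\subsection{Comparison with other volume measures}

The effect of a change of measure is governed by the covariances. Let a dot denote $T\,\partial/\partial T$ at fixed $\bmu$, and let $\chi_{YZ}=-\partial^2g/\partial\theta_Y\partial\theta_Z$. From the form of $\bz(\beta,\theta)$ we have, at $(\beta_*,0)$,
\begin{equation}
\chi_{VZ}=0,\qquad\chi_{N_iN_j}\equiv\chi_{ij}=k_BT\frac{\partial\rho_i}{\partial\mu_j},\qquad\chi_{N_iK}=k_BT\sum_ja_j\chi_{ij},
\label{chi}
\end{equation}
as well as $\partial g'/\partial\theta_Y=k_BT\dot\xi_Y$ and $g''=-k_BT^2\dot s$. Differentiating Eq.~\ref{root} twice and using Eq.~\ref{cumul}, we find
\begin{equation}
\Cov(Y,Z)=\frac Rw\Big[\chi_{YZ}-\frac{k_B}{s}\Big(\dot\xi_Y\xi_Z+\xi_Y\dot\xi_Z-\xi_Y\xi_Z\frac{\dot s}{s}\Big)\Big]+\eR .
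\label{cov}
\end{equation}
This extends to linear combinations of the components of $X$, with coefficients held constant under the dot.

\subsubsection{The flat measure}

Averages taken with $dV$ are $\av Y_{\rm flat}=\av{VY}/\av V=\av Y+\Cov(V,Y)/\av V$. With $\Lambda=R/k_BT$, Eqs.~\ref{means} and~\ref{cov} give, for $\xi_Y>0$,
\begin{equation}
\av Y_{\rm flat}=\frac{k_B\xi_Y}{s}(\Lambda+\gamma_Y)+\eR,\qquad\gamma_Y=\frac{\dot s}{s}-\frac{\dot\xi_Y}{\xi_Y}.
\end{equation}
Here $\gamma_K=\gamma_n-1$, and we write $\gamma=\gamma_N=(\partial\ln\bar S/\partial\ln T)_{\bmu}$. The estimators of Eq.~\ref{estim} become
\begin{equation}
\frac{\hat T_{\rm flat}}{T}=1-\frac1{\Lambda+\gamma_n}+\eR,\qquad
\frac{\hat S_{\rm flat}}{\bar S}=\frac{\Lambda(\Lambda+\gamma_n)}{(\Lambda+\gamma)(\Lambda+\gamma_n-1)}+\eR .
\label{flat}
\end{equation}
For atomic mixtures $\gamma_n=\gamma$, and the second ratio reduces to $\Lambda/(\Lambda+\gamma-1)$. Since $\Lambda=\av N\bar S/k_B+\eR$, expanding Eq.~\ref{flat} gives the left-hand side of Eq.~\ref{summary}. The leading error in the temperature never vanishes, and that in the entropy vanishes only where $\gamma=1$. Supplying the exact temperature would still leave an error $-\gamma k_B/\av N$ in the entropy.

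\subsubsection{Uniqueness of the logarithmic measure}

Here and in Sec.~\ref{sec:partial} we assume that the Hessian of $p(T,\bmu)$ is positive definite, which is the usual strict form of thermodynamic stability. Consider the measure $W(V,\bN)\,dV/V$. We take $W$ nonnegative, polynomially bounded for $V\ge V_0$, homogeneous of degree $\alpha$, and smooth and positive near $(1,\rho_1,\dots,\rho_m)$. Let $W_j$ be the value of $\partial\ln W/\partial N_j$ at that point, and let $\tilde N_j=N_j-\rho_jV$. By Euler's relation, the linear part of $\ln W$ around $(R/w)(1,\rho_1,\dots,\rho_m)$ is, up to a constant,
\begin{equation}
\ell=\frac wR\Big(\alpha V+\sum_jW_j\tilde N_j\Big).
\end{equation}
By Eq.~\ref{cumul}, central moments of order $2k$ are $O(R^k)$. Deviations of order $R$ thus have a probability smaller than any power of $1/R$. It follows that $W$, divided by its value at the expansion point, differs from its linearization by $O(1/R)$ in root mean square. The Cauchy-Schwarz inequality then gives
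\begin{equation}
\av Y_W=\av Y+\Cov(\ell,Y)+O(R^{-1/2}).
\end{equation}

We apply this first to $D=K-k_BTn$, for which $\xi_D=0$ and $\dot\xi_D=k_BT\nu$. Equations~\ref{chi} and~\ref{cov} give $\Cov(\tilde N_j,D)=\eR$ and $\Cov(V,D)=-(R/w)k_B^2T\nu/s+\eR$, so that
\begin{equation}
\hat T_W/T=1-\alpha\,k_BT/R+O(R^{-3/2}).
\end{equation}
The $1/R$ term is absent only if $\alpha=0$. This excludes both the flat measure ($W=V$) and the shell-molecule measure ($W=N$). If $\alpha=0$, the choice $Y=\tilde N_i$ gives
\begin{equation}
\frac{\av{N_i}_W}{\av V_W}=\rho_i+\frac wR\sum_j\chi_{ij}W_j+O(R^{-3/2}).
\end{equation}
As $(\chi_{ij})$ is invertible, these $1/R$ terms vanish only if all $W_j=0$. Therefore, if the temperature and the densities are free of $1/R$ errors on a connected open set of states, $W$ is constant over the corresponding densities. Within this class, $dV/V$ is the only possible choice.

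\subsection{Partial molar entropies and heat capacity}
\label{sec:partial}

The run that gives $\bar S$ also gives its derivatives. Let $M_{ij}=\Cov(N_i,N_j)$. A bulk sample of entropy $S=R/T$ contains $N_i=S\rho_i/s$ molecules, and at fixed pressure $s\,dT=-\sum_j\rho_jd\mu_j$. Using $\partial s/\partial\mu_j=\partial\rho_j/\partial T$, we find
\begin{equation}
k_BT\Big(\frac{\partial N_i}{\partial\mu_j}\Big)_{S,P}=\frac Ss\Big[\chi_{ij}-\frac{k_B}{s}\Big(\dot\rho_i\rho_j+\rho_i\dot\rho_j-\rho_i\rho_j\frac{\dot s}{s}\Big)\Big].
\end{equation}
By Eq.~\ref{cov}, this equals $M_{ij}+\eR$. The bracket is $k_BT$ times the Hessian of $p$ restricted to isobaric variations, so it is invertible.

At fixed $P$, $\mu_i$ is homogeneous of degree zero in $(S,\bN)$. Moreover, $(\partial\mu_i/\partial S)_{P,\bN}=-T\bar S_i/C_P$, in which $\bar S_i$ is the partial molar entropy, per molecule, and $C_P$ is the heat capacity of the sample. With $\by=M^{-1}\av\bN$, Euler's relation for $\mu_i$ therefore reads $y_i=S\bar S_i/k_BC_P+\eR$. We multiply by $\av{N_i}$, sum over $i$ and use $\sum_iN_i\bar S_i=S$. This gives
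\begin{equation}
\bar S_i=\frac{R}{\hat T}\,\frac{y_i}{\av\bN\cdot\by}+\eR,\qquad
C_P=\frac{R^2}{k_B\hat T^2\,\av\bN\cdot\by}+\eR .
\label{partial}
\end{equation}
The partial molar enthalpies are $\mu_i+T\bar S_i$. The chain rule, with $(\partial S/\partial N_j)_{T,P}=\bar S_j$, also gives
\begin{equation}
\Big(\frac{\partial\mu_i}{\partial N_j}\Big)_{T,P}=k_B\hat T\Big[(M^{-1})_{ij}-\frac{y_iy_j}{\av\bN\cdot\by}\Big]+\eR .
\label{factor}
\end{equation}

Equation~\ref{partial} has the structure of the Kirkwood-Buff formulas for partial molar volumes and compressibility~\cite{KB}, with the entropy in the role of the volume. Isothermal routes to partial molar enthalpies use energy fluctuations~\cite{Josephson,Onuki}, whereas the only fluctuations needed here are those of the numbers of molecules.

These derivatives also replace the scan over chemical potentials by which a target temperature $T^\circ$ and composition $x_j^\circ$ were located in Ref.~\onlinecite{DD}. The update
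\begin{equation}
\mu_i\to\mu_i-\bar S_i\,(T^\circ-\hat T)+\av N\sum_j\Big(\frac{\partial\mu_i}{\partial N_j}\Big)_{T,P}(x_j^\circ-x_j)
\end{equation}
is the first-order Taylor expansion of $\mu_i$ in temperature and composition at fixed $P$. Close to the target, and apart from sampling noise and $\eR$, the mismatch after one update is of second order in the previous mismatch.

\subsection{The copper and Argon-Neon systems}

Published data indicate the size of the error that has been removed. For a pure fluid, $(\partial p/\partial T)_\mu=s$ and a Maxwell relation give $\gamma=\bar C_P/\bar S-T\alpha_P$, in which $\bar C_P$ is the heat capacity per molecule and $\alpha_P$ is the thermal expansivity. For liquid copper at $1400$~K and $1$~bar, Table VI of Ref.~\onlinecite{DD} and the accompanying fits give $\bar C_P/\bar S\approx0.38$ and $T\alpha_P\approx0.2$. The flat measure thus overestimates the entropy per atom by about $0.8\,k_B/N$. This is small, but it decays slowly: about $800$ atoms are needed to reach $10^{-3}k_B$, and $8000$ to reach $10^{-4}k_B$.

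A much larger discrepancy in the Argon-Neon tables of Ref.~\onlinecite{DD} should not be mistaken for a finite-size effect. For the equimolar mixture, Table III of that work lists $R/k_B=3\times10^5$~K, $318.8$ atoms and $110.9$~K. These values imply $8.485\,k_B$ per atom, or $2.348$~kJ/kg/K. This is half of the listed $4.694$~kJ/kg/K, which points to a problem in the conversion to unit mass. Interpolating Tables I and II in $\ln T$ gives $7.27\,k_B$ for Ar and $8.45\,k_B$ for Ne. The raw averages therefore correspond to $\Delta\bar S_{mix}\approx0.62\,k_B$, or $0.17$~kJ/kg/K, close to the ideal value $k_B\ln2$. The tabulated $2.537$~kJ/kg/K would amount to $9.2\,k_B$ per atom.

\section{Conclusions}

With the volume measure $dV/V$, every cumulant of the volume, the numbers of molecules and the kinetic energy in the adiabatic grand-isobaric ensemble is proportional to $R$, up to an error that decays exponentially with the side of the cell. The entropy and the properties of mixing therefore have no correction of any order in $1/N$, for any number of atomic or rigid molecular components and for many-body interactions. The modification adds no computational cost to a Monte Carlo step, keeps the pressure as an input, and requires no virial. Among smooth homogeneous weights it is the only one with this property. The same run also provides the partial molar entropies, the heat capacity and the composition derivatives of the chemical potentials.

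The result is unconditional at low activity, while for dense fluids it rests on the Yang-Lee condition (B). It does not cover crystals, coexistence or critical points, or untruncated long-range forces. The constants $C$ and $c$ depend on the state, and we have not evaluated them for a particular liquid. Finally, the bounds concern exact ensemble averages, so the statistical error of a finite run must still be controlled by sampling.

\vspace{0.5cm}
\noindent{\bf Data availability}

No new data were generated. The numerical values quoted above were computed from the tables and fits of Ref.~\onlinecite{DD}.

\end{document}
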